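\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algpseudocode}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sys}{{\cal S}}
\newcommand{\Forms}{{\cal F}}
\newcommand{\Guarded}{{\cal N}}
\newcommand{\ClauseSet}{{\cal HC}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sys}{\mathsf{sys}}

\title{Polynomial Invariants for Horn Clauses with Counters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Recursive Horn clauses can be analysed exactly in two well-known
cases: when they describe a Petri net, and when they describe
unguarded affine updates and the assertions are polynomial equations.
We show that the two cases can be combined. For linear Horn clauses
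with any number of Petri net counters and with affinely updated data,
we compute all polynomial invariants that hold under a given
Presburger condition on the counters. In algebraic terms, the Zariski
closure of the set of matrices defined by a vector addition system
with states is computable. This was known for one counter and open for
two or more. The main step removes all counter guards without changing
the closure. We also show that solvability of such clauses against
polynomial assertions is decidable and Ackermann-complete, and that it
is undecidable if one counter is combined with quadratic updates.
\end{abstract}

\section{Introduction}

Horn clauses are a common format for the verification of sequential
and concurrent programs. Without recursion they are well understood:
R\"ummer, Hojjat and Kuncak~\cite{RHK} showed that, over a constraint
language with interpolation, solvable recursion-free clauses have a
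solution that can be written in that language. They also gave solvable
recursive clauses that have no solution in Presburger arithmetic. A
refinement loop cannot terminate on such input, however well its
interpolants are chosen. It is therefore natural to ask which classes
of recursive clauses admit a complete method of some other kind.

Two such classes stand out. Clauses that increment and decrement
non-negative counters are vector addition systems with states (VASS),
or Petri nets, whose reachability problem is
decidable~\cite{Mayr,Kosaraju,Lambert}. For clauses that update
numerical data by affine maps, without guards, all polynomial
invariants can be computed~\cite{HOPW}. A concurrent program typically
needs both: counters for the threads or pending tasks~\cite{GM}, and
data for the variables that they share.

In this paper we treat the combination, which we call
\emph{counter-affine} clauses. We prove that the guards on the counters
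can be replaced by finite control and unguarded integer counters,
without changing the polynomial invariants (Theorem~\ref{thm:elim}).
From this we derive that solvability against polynomial assertions is
decidable (Theorem~\ref{thm:solv}), with the same complexity as Petri
net reachability (Theorem~\ref{thm:ack}). Our main result is that the
ideal of \emph{all} polynomial invariants, of any degree, is computable
(Theorem~\ref{thm:main}). It contains the decidability of Petri net
reachability and the theorem of~\cite{HOPW} as special cases, and it
answers a question of Ait El Manssour, Naraghi, Shirmohammadi and
Worrell~\cite{ANSW}.

\subsection{Related Work}

The computation of \textbf{polynomial invariants} starts with Karr's
algorithm for affine equations~\cite{Karr}, which M\"uller-Olm and Seidl
extended to any fixed degree~\cite{MS1}. The degree bound was removed
for invertible updates in~\cite{DJK}, and for all affine updates by
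Hrushovski, Ouaknine, Pouly and Worrell~\cite{HOPW}. The closest work
to ours is~\cite{ANSW}. It computes the closure for VASS with one
counter, and names the coverability and reachability languages of VASS
with more counters as a next problem. We take from~\cite{ANSW} the idea
of pumping a factor whose matrix is stable.
Lemma~\ref{lem:classes}(3) and the first step of Lemma~\ref{lem:rich}
are variants of its factorisation results. The graph on matrices of
equal rank, and its analysis by exterior powers, come from~\cite{HOPW}
and the structure theory of matrix semigroups~\cite{Okninski}.

Our treatment of counters follows the outline of the
\textbf{reachability algorithm} of Mayr, Kosaraju and
Lambert~\cite{Mayr,Kosaraju,Lambert}. We use the dimension measure of
Leroux and Schmitz~\cite{LS}, and an acceleration argument in the style
of Karp and Miller~\cite{KM}. Guarded counters are also compared with
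integer counters in work on regular separability~\cite{KeskinMeyer}.
The classical algorithm builds a run by inserting arbitrary cycles,
which destroys the data when matrices are singular. The new ingredients
here are a polyhedral description of the cycles that can be inserted
harmlessly (Lemma~\ref{lem:cone}), and a decomposition that is guided
by this description.

For \textbf{Horn clauses} with counters only, Presburger solutions exist
whenever any solution does. This is due to Leroux~\cite{Leroux10}, and
was recently extended to branching systems~\cite{BLS}. With data, the
existence of solutions in a fixed language can be undecidable, as
Monniaux has shown for convex polyhedra~\cite{Monniaux}. Our algorithms
decide semantic solvability and do not search for a solution in a
constraint language. The multiplication example
of~\cite[App.~E]{RHK} becomes counter-affine if its two relations are
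executed in sequence, the first counting up and the second counting
down.

\section{Example: Verification of Asynchronous Tasks}
\label{sec:example}

The clauses in Fig.~\ref{fig:tasks} describe tasks that pass through two
stages, counted by $N_1$ and $N_2$. The tasks share the variables $X$,
$Y$ and $W$. A task can be posted from outside~(2), or by a task that
is in the first stage~(3). Clause~(6) asserts that $X=Y$ whenever no
task is pending, and clause~(7) that $W$ is always $0$ or $1$.

\begin{figure}[tb]
\[
\begin{array}{ll@{~}c@{~}l}
(1)~ & \sys(0,0,1,1,1)\\
(2) & \sys(N_1+1,N_2,6X,Y,0) &\leftarrow& \sys(N_1,N_2,X,Y,W)\\
(3) & \sys(N_1+1,N_2,6X,Y,2W) &\leftarrow& \sys(N_1,N_2,X,Y,W)\land N_1\ge1\\
(4) & \sys(N_1-1,N_2+1,X,2Y,W) &\leftarrow& \sys(N_1,N_2,X,Y,W)\land N_1\ge1\\
(5) & \sys(N_1,N_2-1,X,3Y,W) &\leftarrow& \sys(N_1,N_2,X,Y,W)\land N_2\ge1\\
(6) & \mathit{false} &\leftarrow& \sys(0,0,X,Y,W)\land X\ne Y\\
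(7) & \mathit{false} &\leftarrow& \sys(N_1,N_2,X,Y,W)\land W^2\ne W
\end{array}
\]
\caption{Horn clauses with two counters and three data variables.}
\label{fig:tasks}
\end{figure}

Both assertions hold. When $N_1=N_2=0$, the reachable values of
$(X,Y,W)$ are $(1,1,1)$ and $(6^k,6^k,0)$ for $k\ge1$. The strongest
polynomial invariant under this condition is therefore the disjunction
\[
  (X=Y=W=1)~\lor~(X=Y\land W=0).
\]

The example shows three difficulties. First, the reason for~(6) is the
equation $X=6^{N_1}3^{N_2}Y$, which is not polynomial. We cannot
compute the polynomial invariants of $\sys$ and substitute $N_1=N_2=0$
afterwards. Second, the guards matter: without them, (3) could be
applied at the start and (7) would fail. Third, the usual way to make
guards irrelevant is to fill the counters in advance, here by repeating
(2). But (2) erases $W$, so the repaired run says nothing about the
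data of the original one.

Our approach repeats only cycles whose contribution can be undone in
the limit. For instance, a polynomial that vanishes at $(6^k,6^k,0)$
for all large $k$ vanishes there for every $k$. We show that a run
either offers enough such cycles to make all guards irrelevant, or is
confined in a way that lets us simplify the system.

\section{Closures and Horn Clauses}

\paragraph{Closures.}
The \emph{(Zariski) closure}~$\cl X$ of $X\subseteq\Q^k$ is the set of
common zeros of the polynomials that vanish on $X$. To \emph{compute}
$\cl X$ means to compute generators of the ideal of these polynomials.
A polynomial map $f$ satisfies $f(\cl X)\subseteq\cl{f(X)}$. From given
closures one can compute those of finite unions and of polynomial
images, using Gr\"obner bases. We use three published facts.
\begin{description}
\item[(F1)] A non-empty subsemigroup of $\GL_r(\Q)$ has the same closure
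  as the group that it generates~\cite{DJK}.
\item[(F2)] Every subgroup of $\GL_r(\Q)$ has a finitely generated
  subgroup with the same closure. This follows from the ascending chain
  condition for closures of such groups~\cite{NPSSW}.
\item[(F3)] The closure of a finitely generated monoid of rational
  matrices is computable~\cite{HOPW}.
\end{description}

\paragraph{Stable matrices.}
A square matrix $M$ of rank $r$ is \emph{stable} if $M^2$ also has
rank~$r$. The rational matrices with the same row space and column
space as $M$ then form a group, the \emph{group of $M$}. We write $M^0$
for its identity. A change of basis identifies this group with
$\GL_r(\Q)$, so (F1) and (F2) apply to it, and to finite products of
such groups.

\begin{lemma}\label{lem:limit}
  Let $M_1,\dots,M_l$ be stable, let $C_0,\dots,C_l$ be matrices, and
  let $n_0\ge1$. Then $C_0M_1^0C_1\cdots M_l^0C_l$ lies in the closure
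  of $\{C_0M_1^nC_1\cdots M_l^nC_l\mid n\ge n_0\}$.
\end{lemma}
\begin{proof}
  Apply (F1) to the semigroup $\{(M_1^n,\dots,M_l^n)\mid n\ge n_0\}$,
  and take the image under a polynomial map. \qed
\end{proof}

\subsection{Counter-Affine Horn Clauses}

Every relation symbol takes $m$ integer arguments~$\bar n$, the
\emph{counters}, and a vector~$\bar x$ of rational arguments, the
\emph{data}.

\begin{definition}[Counter-affine clauses]
  A finite set $\ClauseSet$ of Horn clauses is \emph{counter-affine} if
  each clause has one of the forms
  \begin{align*}
    \mathit{true} &~\to~ p(\bar n_0,\bar x_0),\\
    p(\bar n,\bar x)\land\bar n\ge\bar g &~\to~
        q(\bar n+\bar a,\,f(\bar n,\bar x)),\\
    p(\bar n,\bar x)\land\psi(\bar n)\land P(\bar n,\bar x)\ne0
        &~\to~\mathit{false}.
  \end{align*}
  Here $\bar n_0,\bar g,\bar g+\bar a\in\N^m$, the vector $\bar x_0$ is
  rational, $f$ is a rational affine map, $\psi$ is a Presburger
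  formula, and $P$ is a rational polynomial.
\end{definition}

We call $\ClauseSet$ \emph{solvable} if some interpretation of the
relation symbols satisfies all clauses. This is semantic solvability in
the sense of~\cite{RHK}. The clauses of the first two forms have a
least model. Let $\Reach(p,\psi)$ be the set of tuples
$(\bar n,\bar x)$ that belong to $p$ in this model and satisfy
$\psi(\bar n)$. Then $\ClauseSet$ is solvable if and only if, for each
error clause, $P$ vanishes on $\Reach(p,\psi)$.

\begin{definition}[Counter system]
  A \emph{counter system}~$\Sys$ consists of a finite directed
  multigraph~$G$ with an initial and a final vertex, and a set
  $\Guarded\subseteq\{1,\dots,m\}$ of \emph{guarded} counters. Each
  edge~$e$ has an \emph{effect} $\delta(e)\in\Z^m$ and a matrix
  $\varphi(e)\in\Q^{d\times d}$. Effects are added along paths, and
  matrices are multiplied from left to right. A \emph{run} is a path $w$
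  from the initial to the final vertex such that $\delta(w)=\bar0$, and
  $\delta_j(\pi)\ge0$ for all prefixes $\pi$ and all $j\in\Guarded$. The
  set of runs is $L(\Sys)$. If $\Guarded=\emptyset$, we call $\Sys$ an
  \emph{integer system}.
\end{definition}

We assume that no path has the zero matrix. This can be arranged by
adding a $1\times1$ diagonal block with entry $1$ to every
$\varphi(e)$. A \emph{graph over $\Sys$} is a finite graph with a
homomorphism into $G$. Its edges inherit effects and matrices, and its
paths project to paths of $G$. A \emph{factor} of a path is a
contiguous part of it.

\begin{lemma}\label{lem:translate}
  From $\ClauseSet$, $p$ and $\psi$ one can construct, in elementary
  time, a counter system $\Sys$ with $m$ counters such that
  $\Reach(p,\psi)$ is the image of $\varphi(L(\Sys))$ under a given
  linear map.
\end{lemma}
\begin{proof}
  All counters are guarded. The matrices act on row vectors
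  $(\bar n,\bar x,1)$, which hold the data and a copy of the counters.
  There is a vertex for each relation symbol. A clause of the first form
  becomes an edge from a new initial vertex, with effect $\bar n_0$ and
  a matrix that sends $(\bar0,\bar0,1)$ to $(\bar n_0,\bar x_0,1)$. A
  clause of the second form becomes two consecutive edges. The first has
  effect $-\bar g$ and the identity matrix, and the second has effect
  $\bar g+\bar a$ and the matrix of the update.

  Write the solutions of $\psi$ in $\N^m$ as a finite union of linear
  sets~\cite{GS}. For each of them, add a route from $p$ to a new final
  vertex that subtracts the base once and the periods in loops, all with
  identity matrices. The vectors $(\bar0,\bar0,1)\varphi(w)$ for runs
  $w$ are then the elements of $\Reach(p,\psi)$, extended by $1$. \qed
\end{proof}

\section{Stable Cycles and Rich Paths}
\label{sec:rich}

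In this section we identify paths that can absorb a cycle with a
prescribed effect. Fix a graph $H$ over $\Sys$ with $|H|$ vertices, and
put
\[
  D=d\,|H|,\qquad \Delta=2^D,\qquad N=(2\Delta+1)^D.
\]
For an edge $e$ from $p$ to $q$ let $\Phi(e)=E_{pq}\otimes\varphi(e)$,
where $E_{pq}$ is a matrix unit. We extend $\Phi$ multiplicatively to
words of edges. A non-empty word $w$ has $\Phi(w)\ne0$ exactly if it is
a path, and then $\varphi(w)$ is the only non-zero block of $\Phi(w)$.
The \emph{rank} of $w$ is that of $\Phi(w)$. A non-empty path is
\emph{stable} if $\Phi(w)$ is stable. It is then a cycle, and
$\varphi(w)$ is stable.

\paragraph{Classes.}
Fix $r$ with $1\le r\le D$, and let $\Psi(w)$ be the $r$-th exterior
power of $\Phi(w)$. The map $\Psi$ is multiplicative, its matrices have
order at most $\Delta$, and $\Psi(w)\ne0$ exactly if $w$ has rank at
least $r$. If $x$ has rank $r$, then $\Psi(x)=a(x)b(x)$ for a column
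$a(x)$ and a row $b(x)$. For $x,y$ of rank $r$ and any word $c$,
\begin{equation}\label{eq:rank}
  xcy \text{ has rank } r \quad\Longleftrightarrow\quad
  b(x)\,\Psi(c)\,a(y)\ne0 .
\end{equation}
On non-empty words of rank $r$, write $x\leadsto y$ if $xy$ has rank
$r$. A \emph{class} of rank $r$ is a strongly connected component of
$\leadsto$ that contains a closed walk.

By~\eqref{eq:rank}, the product of the words along a walk has rank $r$.
Suppose a word of rank $r$ has a prefix $x$ and a suffix $y$ of rank
$r$. Up to scalars it has the column of $x$ and the row of $y$, so it
has the predecessors of $x$ and the successors of $y$. In particular,
it lies in a class $J$ whenever $x$ and $y$ do. Every class contains a
stable word, namely the product along a closed walk.

\begin{lemma}\label{lem:classes}
  \begin{enumerate}
  \item There are at most $\Delta$ classes of each rank.
  \item In every walk $x_0\leadsto\dots\leadsto x_{2\Delta}$ there are
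    $i<j$ with $x_j\leadsto x_i$.
  \item If a path is a concatenation of $N$ non-empty pieces, then some
    consecutive pieces form a stable path $s=ucv$, with $u$, $v$ and $s$
    in a common class.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Order finitely many classes so that $\leadsto$ never leads from a
  later class to an earlier one. Choose $x_i\leadsto y_i$ in the $i$-th
  class. The matrix with entries $b(x_i)a(y_j)$ is triangular with
  non-zero diagonal, and its rank is at most $\Delta$.

  (2) One of the columns $a(x_0),a(x_2),\dots,a(x_{2\Delta})$, say
  $a(x_k)$ with $k\ge2$, is a linear combination of the earlier ones.
  As $b(x_{k-1})a(x_k)\ne0$, we have $b(x_{k-1})a(x_i)\ne0$ for some
  $i\le k-2$. Take $j=k-1$.

  (3) Divide the path into $2\Delta+1$ blocks with equally many pieces.
  If some block has greater rank than the path, continue in that block.
  Ranks lie between $1$ and $D$, so this happens fewer than $D$ times.
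  We reach a factor whose $2\Delta+1$ blocks all have the same rank as
  the factor. These blocks form a walk. With $i,j$ from~(2), take
  $u=x_i$, $v=x_j$ and $s=x_i\cdots x_j$. \qed
\end{proof}

\subsection{The Cone of a Class}

Let $H$ be strongly connected, and let $U(H)$ be the real span of the
effects of its cycles. A cycle is \emph{repeatable} in a class $J$ if
each of its powers is a factor of some word in $J$. Let
$K(J)\subseteq U(H)$ be the convex cone generated by the effects of the
repeatable cycles. For a linear form $\lambda$ we abbreviate
$\lambda(\delta(w))$ to $\lambda(w)$.

A class need not be a regular language, and it may contain only very
long words. Its cone nevertheless comes from a short list.

\begin{lemma}\label{lem:cone}
  Let $J$ be a class of rank $r$, and let $s\in J$ be stable.
  \begin{enumerate}
  \item $K(J)$ is generated by effects of cycles of length at most
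    $\Delta^2$.
  \item Every stable factor of a word in $J$ is repeatable in $J$.
  \item Let $\bar v$ be a rational vector in the interior of $K(J)$,
    relative to $U(H)$. Then there is a word $z=scs$ of rank $r$ such
    that $\delta(z)$ is a positive rational multiple of $\bar v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $V_1$ be the rational span of the columns $\Psi(y)a(s)$, for all
  words $y$. Let $V_0\subseteq V_1$ be the subspace annihilated by all
  rows $b(s)\Psi(y)$. Both spaces are invariant under $\Psi$. Let $\rho$
  be the induced representation on $V_1/V_0$. By~\eqref{eq:rank},
  $\rho(x)\ne0$ holds exactly if some word $syxy's$ has rank $r$, that
  is, exactly if $x$ is a factor of a word in $J$. Hence a non-empty
  word $x$ is a repeatable cycle exactly if $\rho(x)$ is not nilpotent.

  (1) The effects of the repeatable cycles of length at most $\Delta^2$
  generate a rational polyhedral cone. Let $\lambda$ be an integer
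  linear form that is non-negative on this cone. It suffices to show
  that $\lambda(x)\ge0$ for every repeatable $x$. With an indeterminate
  $Z$, put
  \[
    T=\sum_e Z^{\lambda(e)}\,\rho(e)\otimes\rho(e),
    \qquad\text{so that}\qquad
    \tr T^k=\sum_{|x|=k}Z^{\lambda(x)}\,(\tr\rho(x))^2 .
  \]
  A matrix with non-zero trace is not nilpotent, so $\tr T^k\in\Q[Z]$
  for $1\le k\le\Delta^2$. The order of $T$ is at most $\Delta^2$. By
  Newton's identities, $\tr T^k\in\Q[Z]$ for all $k$. The coefficients
  in the second sum are squares and cannot cancel. Thus $\lambda(x)\ge0$
  whenever $\tr\rho(x)\ne0$. Finally, a rational matrix that is not
  nilpotent has a positive power with non-zero trace.

  (2) If $x$ is stable, then so is $\Psi(x)$, since $\Psi$ maps the
  group of $\Phi(x)$ to a group. Hence $\Psi(x)=\Psi(x)^2f(\Psi(x))$ for
  some polynomial $f$. The same equation holds for $\rho(x)$, which is
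  non-zero and therefore not nilpotent.

  (3) The words $scs$ of rank $r$ are closed under concatenation,
  because $s\leadsto s$. Let $K'$ be the convex cone generated by their
  effects. If $x$ is repeatable, then for every $n$ there are words
  $y,y'$ with $b(s)\Psi(y)\Psi(x^n)\Psi(y')a(s)\ne0$. By linearity, we
  can take $y$ and $y'$ from fixed finite sets, whose rows $b(s)\Psi(y)$
  and columns $\Psi(y')a(s)$ span all such rows and columns. Then
  $\delta(syx^ny's)/n$ tends to $\delta(x)$. So $K(J)$ lies in the
  Euclidean closure of $K'$. By convexity, the interior of $K(J)$ lies
  in $K'$.

  For small rational $\varepsilon>0$, the vector
  $\bar v-\varepsilon\delta(ss)$ is in that interior. Therefore $\bar v$
  is a non-empty positive rational combination of effects of words $scs$
  of rank $r$. Clear denominators and concatenate. \qed
\end{proof}

\subsection{Rich Paths}

For each strongly connected $H$ we compute a finite set $\Forms(H)$ of
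integer linear forms with the following properties.
\begin{itemize}
\item No form in $\Forms(H)$ vanishes on all of $U(H)$.
\item $\Forms(H)$ contains both signs of every coordinate form that does
  not vanish on $U(H)$.
\item Every cone generated by effects of cycles of length at most
  $\Delta^2$ is cut out of $U(H)$ by inequalities $\lambda\ge0$ with
  $\lambda\in\Forms(H)$.
\end{itemize}
Let $\|\lambda\|$ be the maximum of $|\lambda(e)|$ over all edges.

\begin{definition}[Rich path]
  A path is \emph{$\lambda$-falling} if it has a factor $x$ with
  $\lambda(x)<-N\|\lambda\|$. For $\Pi\subseteq\Forms(H)$, a path is
  \emph{$\Pi$-rich} if it is a concatenation of $N$ non-empty paths, each
  of which is $\lambda$-falling for every
  $\lambda\in\Forms(H)\setminus\Pi$.
\end{definition}

Both properties are regular. An automaton for the first keeps the least
value of $\lambda$ on a suffix of its input, until that value drops
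below the threshold.

\begin{lemma}\label{lem:rich}
  Every $\Pi$-rich path has a stable factor $s=ucv$, with $u$, $v$ and
  $s$ in a class $J$, such that the interior of $K(J)$ contains every
  $\bar v\in U(H)$ with $\lambda(\bar v)>0$ for all $\lambda\in\Pi$.
\end{lemma}
\begin{proof}
  First, a $\lambda$-falling path has a stable factor $x$ with
  $\lambda(x)<0$. Indeed, cut a factor with $\lambda<-N\|\lambda\|$ at
  the positions where $\lambda$ reaches a new minimum. This gives at
  least $N$ consecutive pieces with negative $\lambda$, and
  Lemma~\ref{lem:classes}(3) applies.

  Now apply Lemma~\ref{lem:classes}(3) to the $N$ pieces of the rich
  path, obtaining $s$ and $J$. For each $\lambda\in\Forms(H)\setminus\Pi$
  the word $s$ is $\lambda$-falling. By the first step and
  Lemma~\ref{lem:cone}(2), $\lambda$ is negative somewhere on $K(J)$. By
  Lemma~\ref{lem:cone}(1), $K(J)$ is defined by inequalities
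  $\lambda\ge0$ with $\lambda\in\Forms(H)$. All these forms must belong
  to $\Pi$. \qed
\end{proof}

\section{Elimination of Counter Guards}
\label{sec:elim}

We next use rich paths to reduce counter systems to integer systems.

\begin{theorem}[Elimination of guards]\label{thm:elim}
  From a counter system $\Sys$ one can compute integer systems
  $\Sys_1,\dots,\Sys_l$ such that
  \[
    \varphi(L(\Sys))~\subseteq~
    \varphi(L(\Sys_1))\cup\dots\cup\varphi(L(\Sys_l))
    ~\subseteq~\cl{\varphi(L(\Sys))}.
  \]
\end{theorem}

The construction never inspects the matrices. It depends on them only
through their order $d$.

\subsection{Chains and Good Tuples}

\paragraph{Pumping paths.}
Let $I$ be a set of counters with initial values $\sigma\in\N^I$. The
\emph{value} of $j\in I$ after a path $\pi$ is $\sigma_j+\delta_j(\pi)$.
A path is \emph{pumping} for $(I,\sigma)$ if it can be written as
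$\alpha_1s_1\cdots\alpha_ls_l\alpha_{l+1}$ with stable $s_t$, and $I$
can be enumerated as $j_1,\dots,j_l$, so that for every $t$:
\begin{itemize}
\item $\delta_{j_t}(s_t)>0$, and $\delta_{j_t}(s_{t'})\ge0$ for all
  $t'<t$;
\item the value of $j_t$ is non-negative up to the end of $s_t$.
\end{itemize}

\begin{lemma}\label{lem:pump}
  Given $H$, a vertex $p$, and $(I,\sigma)$, one can compute a regular
  set $A$ of pumping paths from $p$ and a number $B$ with the following
  property. Let $w$ be a path from $p$ on which the counters of $I$ stay
  non-negative. Then $w$ has a prefix $\alpha$ such that $\alpha\in A$ or
  $\alpha=w$, and $\alpha$ consists of at most $|I|$ pieces, on each of
  which some counter of $I$ stays in $[0,B]$.
\end{lemma}

The proof is in Appendix~\ref{app:pump}. By reversing edges, negating
effects and transposing matrices we obtain a mirror image of the lemma,
for suffixes that end in a given vertex with given counter values.

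\paragraph{Chains.}
A \emph{component} $C=(H,p,q,\Pi,B)$ consists of a strongly connected
graph $H$ over $\Sys$, possibly without edges, two vertices $p$ and $q$,
a set $\Pi\subseteq\Forms(H)$, and a bound $B\in\N$. The \emph{paths of
$C$} are the paths from $p$ to $q$ in which every factor $x$ satisfies
$\lambda(x)\ge-B$ for all $\lambda\in\Pi$.

A \emph{chain} is a sequence $\xi=C_1e_1C_2\cdots e_{k-1}C_k$ of
components $C_i=(H_i,p_i,q_i,\Pi_i,B_i)$ and links $e_i$. Each link is
an edge of $G$ or the empty path, and leads from the image of $q_i$ to
the image of $p_{i+1}$. The vertices $p_1$ and $q_k$ lie over the
initial and the final vertex of $G$. A tuple $(w_1,\dots,w_k)$ of paths
$w_i$ from $p_i$ to $q_i$ \emph{spells} the path $w_1e_1\cdots w_k$ of
$G$. It is a \emph{run of $\xi$} if it spells a run and each $w_i$ is a
path of $C_i$.

Write $U_i=U(H_i)$, and fix a path $\pi_i$ from $p_i$ to $q_i$. In a run
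of $\xi$, the counter values $\bar n_i$ before $w_i$ and $\bar n'_i$
after $w_i$ satisfy the linear system
\begin{equation}\label{eq:char}
\begin{gathered}
  \bar n_1=\bar n'_k=\bar0,\qquad
  \bar n_{i+1}=\bar n'_i+\delta(e_i),\qquad
  \bar n'_i-\bar n_i\in\delta(\pi_i)+U_i,\\
  \lambda(\bar n'_i-\bar n_i)\ge-B_i\quad(\lambda\in\Pi_i),\qquad
  n_{ij}\ge0,~~n'_{ij}\ge0\quad(j\in\Guarded).
\end{gathered}
\end{equation}
Replacing all constant terms by zero gives the homogeneous system. Fix
an integer solution $(\bar h_i,\bar h'_i)_i$ of the homogeneous system
that satisfies strictly every inequality that any of its solutions
satisfies strictly. Put $\bar v_i=\bar h'_i-\bar h_i\in U_i$. If an
inequality is tight at this solution, its left-hand side vanishes on
the recession cone of~\eqref{eq:char}. It is then bounded on all
solutions of~\eqref{eq:char}, and linear programming gives a bound.

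The chain is \emph{degenerate} if $\lambda(\bar v_i)=0$ for some $i$ and
$\lambda\in\Pi_i$. A guarded counter $j$ is \emph{low} at the entry of
$C_i$ if $h_{ij}=0$, and low at its exit if $h'_{ij}=0$. A
\emph{valuation} $\sigma$ assigns a natural number, within the computed
bound, to each low counter at each entry and exit. There are finitely
many valuations, and every run of $\xi$ determines one.

A counter $j$ is \emph{rigid} in $C_i$ if its coordinate vanishes on
$U_i$. Then $h_{ij}=h'_{ij}$, and $\delta_j$ of a path in $H_i$ depends
only on its end points. If $j$ is rigid and low, the entry value given
by $\sigma$ therefore determines its value at every vertex of $H_i$. We
call $\sigma$ \emph{safe} if all these values are non-negative.

\begin{definition}[Good tuple]\label{def:good}
  Let $\xi$ be non-degenerate and $\sigma$ safe. Let $A_i$ be the set
  from Lemma~\ref{lem:pump} for $H_i$, $p_i$ and the non-rigid counters
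  that are low at the entry of $C_i$, with the values given by $\sigma$.
  Let $A'_i$ be the mirror-image set for the exit. A tuple
  $(w_1,\dots,w_k)$ of paths $w_i$ from $p_i$ to $q_i$ in $H_i$ is
  \emph{good} for $(\xi,\sigma)$ if
  \begin{enumerate}
  \item the path that it spells has effect $\bar0$, and the low counters
    have the values given by $\sigma$ at all entries and exits;
  \item whenever $U_i\ne\{\bar0\}$, we have $w_i=\alpha\mu\beta$ with
    $\alpha\in A_i$, $\beta\in A'_i$, and $\mu$ a $\Pi_i$-rich path.
  \end{enumerate}
\end{definition}

A good tuple need not spell a run, since guarded counters may become
negative.

\subsection{Good Tuples Cover All Runs}

\begin{lemma}\label{lem:decomp}
  One can compute finitely many pairs $(\xi,\sigma)$, with $\xi$
  non-degenerate and $\sigma$ safe, such that every run of $\Sys$ is
  spelled by a tuple that is good for one of them.
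\end{lemma}
\begin{proof}
  The paths between two vertices of a graph over $\Sys$ are covered by
  finitely many sequences of components: list the strongly connected
  components that a path visits, with their entry and exit vertices and
  the links, and take $\Pi=\emptyset$ and $B=0$. We call this
  \emph{splitting} the graph. Splitting $G$ gives the initial chains.

  The \emph{measure} of a component $C=(H,p,q,\Pi,B)$ is the triple
  \[
    \big(\dim U(H),~|H|,~|\Forms(H)\setminus\Pi|\big),
  \]
  ordered lexicographically. Each of the following sets of paths of $C$
  is covered by finitely many computable sequences of components of
  smaller measure.
  \begin{description}
  \item[(R1)] The paths whose prefixes $\pi$ satisfy
    $|\lambda(\pi)|\le B'$, for given $\lambda\in\Forms(H)$ and $B'$.
    Record $\lambda(\pi)$ in the vertices, and split the resulting graph.
    Its cycles have effects in $U(H)\cap\ker\lambda$, so the dimension
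    decreases.
  \item[(R2)] The paths that avoid a given vertex. Delete the vertex and
    split. The dimension does not increase, and the number of vertices
    decreases.
  \item[(R3)] The paths that consist of at most $2m+N$ pieces that are
    $B'$-poor, for given $B'$. A piece is \emph{$B'$-poor} if there is a
    $\lambda\in\Forms(H)\setminus\Pi$ such that all its factors $x$
    satisfy $\lambda(x)\ge-B'$. Use one component
    $(H,p',q',\Pi\cup\{\lambda\},\max(B,B'))$ for each piece, with empty
    links.
  \end{description}

  We process a chain $\xi$ as follows. If~\eqref{eq:char} has no
  solution, we discard $\xi$. Suppose $\xi$ is degenerate, with
  $\lambda\in\Pi_i$ and $\lambda(\bar v_i)=0$. In every run,
  $\lambda(w_i)$ is at most a computable bound $B''$. Every prefix and
  every suffix of $w_i$ has $\lambda\ge-B_i$. So $\lambda$ lies in
  $[-B_i,B''+B_i]$ on all prefixes, and we apply (R1) to $C_i$.

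  Now let $\xi$ be non-degenerate. We consider each valuation $\sigma$.
  If $\sigma$ is not safe, the runs with this valuation avoid a known
  vertex of some $H_i$, and we apply (R2). If $\sigma$ is safe, we output
  $(\xi,\sigma)$. In addition we create, for each $i$ with
  $U_i\ne\{\bar0\}$, the chains obtained by applying (R3) to $C_i$. We
  must show that, for a computable $B'$, these chains cover the runs with
  valuation $\sigma$ that are not good.

  In such a run, some $w_i$ violates condition~2 of
  Definition~\ref{def:good}. Since $\xi$ is non-degenerate, $\Pi_i$ does
  not contain both signs of a form. Hence $\Forms(H_i)\setminus\Pi_i$ is
  non-empty, and every piece on which a non-rigid counter stays in a
  bounded interval is poor. Apply Lemma~\ref{lem:pump} to $w_i$, and its
  mirror image to the remaining suffix. Either $w_i$ consists of at most
  $2m$ poor pieces, and we are done, or $w_i=\alpha\mu\beta$ with
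  $\alpha\in A_i$ and $\beta\in A'_i$. In the second case, $\alpha$ and
  $\beta$ consist of at most $m$ poor pieces each, and $\mu$ is not rich.

  Repeatedly remove from $\mu$ the shortest prefix that is
  $\lambda$-falling for all $\lambda\in\Forms(H_i)\setminus\Pi_i$. This
  succeeds fewer than $N$ times, or else $\mu$ would be rich. The final
  remainder is not $\lambda$-falling for some such $\lambda$. The same
  holds for each removed prefix without its last edge. Thus $\mu$
  consists of at most $N$ pieces that are poor with the bound
  $(N+1)\max_\lambda\|\lambda\|$. So (R3) covers $w_i$.

  Every chain has finitely many children, and each child replaces one
  component by components of smaller measure. The multiset ordering is
  well-founded, so the process terminates by K\"onig's lemma. \qed
\end{proof}

\subsection{Good Tuples are Limits of Runs}

\begin{lemma}\label{lem:sound}
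  If $w$ is spelled by a good tuple, then
  $\varphi(w)\in\cl{\varphi(L(\Sys))}$.
\end{lemma}
\begin{proof}
  We construct paths $w(n)$ by inserting powers of stable cycles into
  $w$, and show that they are runs for large $n$.

  \emph{Choice of the cycles.} Consider $i$ with $U_i\ne\{\bar0\}$, and
  write $w_i=\alpha\mu\beta$. Let $s_1,\dots,s_l$ and $j_1,\dots,j_l$
  witness that $\alpha$ is pumping. Choose positive integers
  $\eta_l,\dots,\eta_1$, in this order and each sufficiently large, so
  that coordinate $j_t$ of the partial sum
  \[
    \eta_1\delta(s_1)+\dots+\eta_{t'}\delta(s_{t'})
  \]
  is positive whenever $t'\ge t$. Let $\bar f_i$ be the full sum. Treat
  $\beta$ in the mirror way, with full sum $\bar f'_i$.

  Choose an integer $M>0$, common to all $i$, that exceeds the absolute
  values of all coordinates of all these partial sums. Since $\xi$ is
  non-degenerate, we can also ensure that
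  \[
    \bar c_i=M\bar v_i-\bar f_i-\bar f'_i\in U_i
    \qquad\text{satisfies}\qquad
    \lambda(\bar c_i)>0\quad\text{for all }\lambda\in\Pi_i .
  \]
  By Lemmas~\ref{lem:rich} and~\ref{lem:cone}(3), $\mu$ has a stable
  factor $s$, and there is a cycle $z_i=scs$ of the same rank whose
  effect is a positive multiple of $\bar c_i$. Passing to powers, we may
  assume $\delta(z_i)=\kappa\bar c_i$ for one integer $\kappa>0$, common
  to all $i$. The matrix $\varphi(z_i)$ lies in the group of
  $\varphi(s)$, so it is stable and
  $\varphi(s)\varphi(z_i)^0=\varphi(s)$.

  Obtain $w(n)$ by replacing each $s_t$ by $s_t^{1+n\kappa\eta_t}$, doing
  the same in $\beta$, and replacing $s$ by $sz_i^n$. Components with
  $U_i=\{\bar0\}$ are left unchanged. By Lemma~\ref{lem:limit},
  $\varphi(w)$ lies in the closure of $\{\varphi(w(n))\mid n\ge n_0\}$
  for every $n_0\ge1$.

  \emph{The paths $w(n)$ are runs.} The insertions add
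  $n\kappa M\bar v_i$ to the effect of $w_i$. So they add
  $n\kappa M\bar h_i$ to the counters at the entry of $C_i$, and
  $n\kappa M\bar h'_i$ at its exit. In particular $\delta(w(n))=\bar0$,
  and the low counters keep their values at entries and exits.

  Fix a guarded counter $j$ and a component $C_i$. At every position in
  this component, the value of $j$ is $n\kappa\theta+O(1)$, with an error
  bounded independently of $n$. The coefficient $\theta$ starts at
  $Mh_{ij}$ and ends at $Mh'_{ij}$. It changes linearly along each
  inserted power, and is constant elsewhere. On a stretch where $\theta$
  stays positive, the counter is positive for large $n$.

  If $j$ is rigid, then $\theta$ is constant. Either it is positive, or
  $j$ is low and its values are non-negative because $\sigma$ is safe.

  Suppose $j$ is not rigid. If it is not low at the entry, then
  $\theta>0$ throughout the expansion of $\alpha$, by the choice of $M$.
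  If it is low, then $j=j_t$ for some $t$. Up to the end of the copies of
  $s_t$, the inserted cycles do not decrease $j$. Its values there are at
  least the corresponding values in $\alpha$, which are non-negative.
  From there to the end of $\alpha$ we have $\theta>0$, by the choice of
  $\eta_1,\dots,\eta_l$. In both cases $\theta>0$ at the end of $\alpha$.
  The mirror argument covers $\beta$, and gives $\theta>0$ at its start.
  In between, $\theta$ changes only along $z_i^n$, and does so linearly,
  so it stays positive.

  Links have at most one edge and contribute no further positions. Thus
  $w(n)$ is a run for all large $n$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:elim}]
  For each pair from Lemma~\ref{lem:decomp}, the good tuples are
  described by an integer system. Condition~2 of
  Definition~\ref{def:good} is regular, and is checked by the graph. Each
  equation of condition~1 is checked by an unguarded counter. This
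  counter accumulates the relevant effects up to the relevant position,
  and an extra edge with the identity matrix then subtracts the required
  value. The two inclusions are Lemmas~\ref{lem:decomp}
  and~\ref{lem:sound}. \qed
\end{proof}

\section{Solvability of Counter-Affine Horn Clauses}

To check a given polynomial on an integer system we use two classical
results. By the Amitsur--Levitzki theorem~\cite{AL}, matrices of order
$k$ over a commutative ring satisfy the standard polynomial identity of
degree $2k$. By Shirshov's height theorem~\cite{Shirshov}, a finitely
generated algebra that satisfies this identity is spanned by the
products $v_1^{k_1}\cdots v_h^{k_h}$, where the $v_i$ are words of length
at most $2k$ in the generators. The number $h$ is bounded by an explicit
elementary function of $k$ and the number of generators~\cite{BK}.

\begin{lemma}\label{lem:zero}
  It is decidable in elementary time whether a polynomial $P$ vanishes on
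  $\varphi(L(\Sys))$, for an integer system $\Sys$.
\end{lemma}
\begin{proof}
  For an edge $e$ from $p$ to $q$, put
  $\chi(e)=E_{pq}\otimes(\varphi(e)\oplus1)^{\otimes\deg P}$. There is a
  linear form $\ell$ such that $\ell(\chi(w))=P(\varphi(w))$ if $w$ is a
  path from the initial to the final vertex, and $\ell(\chi(w))=0$ for
  all other words. We must decide whether $\ell(\chi(w))\ne0$ for some
  word $w$ with effect $\bar0$.

  Take commuting indeterminates $Z_e$, and apply the two theorems to the
  $\Q$-algebra generated by the matrices $Z_e\chi(e)$. Comparing
  monomials in the $Z_e$ shows that $\chi(w)$ is a linear combination of
  matrices $\chi(v_1^{k_1}\cdots v_h^{k_h})$ whose words contain each edge
  as often as $w$ does. It therefore suffices to test words of this form,
  for finitely many choices of $v_1,\dots,v_h$.

  For each choice, the exponent vectors with total effect $\bar0$ form a
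  computable finite union of linear sets
  $\bar k_0+\N\bar k_1+\dots+\N\bar k_l$. The value to be tested is a
  linear form in $\chi(v_1)^{k_1}\otimes\dots\otimes\chi(v_h)^{k_h}$. On a
  linear set, this matrix equals $M_0M_1^{n_1}\cdots M_l^{n_l}$ for
  computable matrices $M_i$. By the Cayley--Hamilton theorem, only
  exponents $n_i$ below the order of these matrices need to be tested.
  \qed
\end{proof}

\begin{theorem}[Solvability]\label{thm:solv}
  Solvability of counter-affine Horn clauses is decidable.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:translate}, each error clause asks whether a
  polynomial vanishes on some set $\varphi(L(\Sys))$. By
  Theorem~\ref{thm:elim}, this holds exactly if it vanishes on each
  $\varphi(L(\Sys_i))$. Apply Lemma~\ref{lem:zero}. \qed
\end{proof}

\subsection{The Complexity of Counter-Affine Horn Clauses}

Adding the data does not raise the complexity class of Petri net
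reachability. The proof is given in Appendix~\ref{app:ack}.

\begin{theorem}\label{thm:ack}
  Solvability of counter-affine Horn clauses is Ackermann-complete. For a
  fixed number of counters it is primitive recursive, whatever the number
  of data variables and the degree of the assertions.
\end{theorem}

Without counters, polynomial assertions can still be checked if updates
are polynomial and guards are disequations on the data~\cite{MS2}. Neither
extension can be combined with even one counter
(Appendix~\ref{app:undec}).

\begin{proposition}\label{prop:undec}
  Solvability is undecidable for clauses with one counter if updates of
  the data may be quadratic, and also if guards may contain disequations
  $x\ne0$ on the data.
\end{proposition}

\section{Computing All Polynomial Invariants}

Lemma~\ref{lem:zero} checks one polynomial at a time. To find all of
them, we also need to approximate the closure from below, and to know
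that the approximations become exact.

\paragraph{Loop patterns.}
Let $\Sys$ be an integer system. A \emph{loop pattern} consists of a run
$u_0u_1\cdots u_l$ and a finite set $T$ of $l$-tuples of cycles. The
$j$-th cycle of a tuple starts where $u_{j-1}$ ends, and the effects of
the cycles in each tuple add up to $\bar0$. The pattern generates the
runs $u_0c_1u_1\cdots c_lu_l$, where $(c_1,\dots,c_l)$ ranges over the
monoid generated by $T$ under componentwise concatenation. The closure of
their matrices is computable: apply (F3) to block-diagonal matrices, and
take a polynomial image.

\paragraph{Templates.}
Let $H$ be a graph over $\Sys$. Each word $w$ gives a pair
$(\Phi(w),\delta(w))$, and we multiply such pairs by multiplying the
matrices and adding the effects. For each class $J$ of $H$, fix a stable
word $g\in J$. The pairs of the words $gcg$ that have the same rank as
$g$ form a semigroup $\Gamma^+(J)$. Their matrices lie in the group of
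$\Phi(g)$, so they generate a group $\Gamma(J)$ of pairs.

A \emph{template} is an expression $u_0[J_1]u_1\cdots[J_l]u_l$ with words
$u_j$ and classes $J_j$. A path \emph{matches} it if the pair of the path
equals a product $u_0\gamma_1u_1\cdots\gamma_lu_l$ with
$\gamma_j\in\Gamma(J_j)$. Here and below, a word in a product stands for
its pair.

\begin{lemma}\label{lem:templates}
  \begin{enumerate}
  \item For each class $J$ there is a finite set $Y$ of words with the
    following property. If $u$, $v$ and $ucv$ lie in $J$, then
    $ucv=uy\gamma y'v$ as pairs, for some $y,y'\in Y$ and
    $\gamma\in\Gamma(J)$.
  \item There is a finite set of templates such that every path of $H$
    matches one of them.
  \end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:templates}. Templates involve inverses,
so they do not directly describe paths. Richness allows us to remove the
inverses.

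\begin{lemma}\label{lem:dense}
  For every integer system $\Sys$ there are finitely many loop patterns
  whose matrices are dense in $\varphi(L(\Sys))$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:decomp}, it suffices to cover the good tuples
  $(w_1,\dots,w_k)$ of one non-degenerate chain. No counter is guarded, so
  $w_i$ is $\Pi_i$-rich whenever $U_i\ne\{\bar0\}$. In that case write
  $w_i=x\,ucv\,x'$, with $ucv$ and its class $J$ as in
  Lemma~\ref{lem:rich}. Apply Lemma~\ref{lem:templates}(1) to $ucv$, and
  part~(2) to $xu$ and $vx'$. Then $w_i$ matches one of finitely many
  templates that have a \emph{distinguished} slot $[J]$, with $\bar v_i$
  in the interior of $K(J)$. If $U_i=\{\bar0\}$, apply part~(2) to $w_i$.

  Concatenating these templates and the links gives finitely many
  expressions $u_0[J_1]u_1\cdots[J_l]u_l$. Fix one that arises from a good
  tuple. If $l=0$, it is a single run. Otherwise put
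  $\Gamma=\prod_j\Gamma(J_j)$ and $\Gamma^+=\prod_j\Gamma^+(J_j)$. The
  semigroup $\Gamma^+$ generates the group $\Gamma$. Let
  $\delta:\Gamma\to\Z^m$ be the total effect. All runs that match the
  expression do so by elements of one fibre of $\delta$, namely the fibre
  over $-\delta(u_0\cdots u_l)$.

  We claim that for each $\tau\in\Gamma^+$ there is a $\tau'\in\Gamma^+$
  with $\delta(\tau\tau')=\bar0$. Let $\bar r_i\in U_i$ be the total effect
  of the entries of $\tau$ that belong to the $i$-th component. For a large
  integer $M$, the vector $M\bar v_i-\bar r_i$ is interior to the cone of
  the distinguished slot of that component, if it has one. By
  Lemma~\ref{lem:cone}(3) there are elements $z_i$ in the semigroups of
  these slots with effects $\kappa(M\bar v_i-\bar r_i)$, for a common
  integer $\kappa\ge2$. Obtain $\tau'$ from $\tau^{\kappa-1}$ by
  multiplying the distinguished entries by the $z_i$. The other components
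  have $\bar r_i=\bar v_i=\bar0$. Hence
  $\delta(\tau\tau')=\kappa M\sum_i\bar v_i=\bar0$.

  Let $S=\{\tau\in\Gamma^+\mid\delta(\tau)=\bar0\}$, and let $\Gamma_0$ be
  the group generated by $S$. For $\tau\in\Gamma^+$ and $s\in S$,
  \[
    \tau s\tau^{-1}=(\tau s\tau')(\tau\tau')^{-1}\in\Gamma_0,\qquad
    \tau^{-1}s\tau=(\tau'\tau)^{-1}(\tau's\tau)\in\Gamma_0 .
  \]
  So $\Gamma_0$ is normal in $\Gamma$. By the claim, the image of
  $\Gamma^+$ in $\Gamma/\Gamma_0$ is closed under inverses, so it is the
  whole quotient. Thus $\Gamma=\Gamma^+\Gamma_0$. It follows that
  $\Gamma_0=\ker\delta$, and that our fibre is $\tau_0\Gamma_0$ for some
  $\tau_0\in\Gamma^+$.

  By (F2) and (F1), there is a finite set $T\subseteq S$ that generates a
  semigroup whose matrices are dense in those of $\Gamma_0$. The elements
  $\tau_0$ and $T$ are represented by tuples of cycles. Filling the slots
  with $\tau_0$ gives a run, and this run together with $T$ is a loop
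  pattern. The closure of its matrices contains the matrix of every run
  that matches the expression. \qed
\end{proof}

\subsection{An Algorithm for the Strongest Invariant}

The algorithm is shown in Fig.~\ref{fig:algo}. It does not need to find
the classes or templates, which occur only in the proof of termination.

\begin{figure}[tb]
\begin{algorithmic}
\Function{Closure}{$\Sys$}
  \State compute the integer systems $\Sys_1,\dots,\Sys_l$
     \Comment{Theorem~\ref{thm:elim}}
  \For{$i=1,\dots,l$}
    \State $X_i:=\emptyset$
    \While{some generator of the ideal of $X_i$ is non-zero on
           $\varphi(L(\Sys_i))$}
      \State take the next pattern in an enumeration of all loop
             patterns of $\Sys_i$
      \State add the closure of its matrices to $X_i$
    \EndWhile
  \EndFor
  \State \Return $X_1\cup\dots\cup X_l$
\EndFunction
\end{algorithmic}
\caption{Computation of $\cl{\varphi(L(\Sys))}$. The loop condition is
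  decided by Lemma~\ref{lem:zero}.}
\label{fig:algo}
\end{figure}

\begin{theorem}[Strongest polynomial invariants]\label{thm:main}
  For every counter system $\Sys$, the closure $\cl{\varphi(L(\Sys))}$ is
  computable. For counter-affine Horn clauses, a relation symbol $p$ and a
  Presburger formula $\psi$, one can compute generators of the ideal of
  all polynomials that vanish on $\Reach(p,\psi)$.
\end{theorem}
\begin{proof}
  We always have $X_i\subseteq\cl{\varphi(L(\Sys_i))}$, and the inner loop
  stops exactly when equality holds. It does stop, by
  Lemma~\ref{lem:dense}. By Theorem~\ref{thm:elim}, the union of the $X_i$
  is $\cl{\varphi(L(\Sys))}$. The second statement follows with
  Lemma~\ref{lem:translate}. \qed
\end{proof}

In the terminology of~\cite{ANSW}, we obtain the following.

\begin{corollary}
  Let $L\subseteq\Sigma^*$ be the reachability or coverability language of
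  a VASS of any dimension, and let $\varphi$ be a morphism from $\Sigma^*$
  to rational matrices. Then $\cl{\varphi(L)}$ is computable. In
  particular, it is decidable whether two weighted automata over $\Q$
  agree on $L$, and whether a weighted automaton takes finitely many
  values on $L$.
\end{corollary}
\begin{proof}
  Give each transition the matrix of its label. Extra edges with identity
  matrices add the initial counter values and subtract the final ones. For
  coverability, they may also decrement counters freely at the end. The
  output of a weighted automaton, and the difference of two outputs, are
  linear forms in a suitable $\varphi(w)$. A set is finite exactly if its
  closure is. \qed
\end{proof}

\subsection*{Conclusions}

We have shown that Petri net counters and affine data can be analysed
together without loss of precision: polynomial assertions are decidable,
and all polynomial invariants are computable. The reason is that every run
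either lies in a simpler system, or contains stable cycles that make its
guards irrelevant up to closure.

The results are theoretical, and the algorithms have not been implemented.
Our complexity bound applies to solvability. We have no such bound for the
enumeration in Fig.~\ref{fig:algo}. We also do not treat clauses with
counters and several body literals. Since reachability in branching systems
is now known to be decidable~\cite{BLS}, this is a natural next case.

\appendix

\section{Finding Stable Pumps: Proof of Lemma~\ref{lem:pump}}
\label{app:pump}

We use induction on $|I|$. For $I=\emptyset$, let $A$ contain only the empty
path. Otherwise, consider the paths from $p$ on which the counters of $I$
stay non-negative. A \emph{configuration} consists of a vertex and the values
of these counters. A path is \emph{rising in $j$}, for $j\in I$, if it has
$N+1$ positions along which all counters of $I$ increase weakly and $j$
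increases strictly. It is \emph{rising} if this holds for some $j$.

The paths that are not rising and repeat no configuration form a finitely
branching tree. An infinite branch would contain infinitely many different
value vectors. By Dickson's lemma it would contain an infinite increasing
sequence of them, on which some counter is unbounded, and so it would have a
rising prefix. Hence the tree is finite, and we can compute the largest value
$B_0$ that occurs in it.

Deleting the part between two equal configurations preserves the last
configuration of a path, and cannot make the path rising. So all values on
all non-rising paths are at most $B_0$. Let $B_1$ be $B_0$ plus the largest
change of a counter on one edge. A shortest rising prefix of any path has all
its values in $[0,B_1]$.

For $j\in I$ and a configuration $(p',\sigma')$ with values in $[0,B_1]$, let
$R(j,p',\sigma')$ be the set of paths that keep all values in $[0,B_1]$, end
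in $(p',\sigma')$, and are rising in $j$. This set is regular. By
Lemma~\ref{lem:classes}(3), applied to the $N$ pieces between the $N+1$
positions, each of its paths has a stable factor that increases $j$ and
decreases no counter of $I$.

Let $A$ be the union of the sets $R(j,p',\sigma')\,A'$, where $A'$ is
obtained by induction for $p'$, $I\setminus\{j\}$ and the restriction of
$\sigma'$. Every path in $A$ is pumping, with $j_1=j$. Let $B$ be the maximum
of $B_1$ and the bounds from the induction. Given $w$, take $\alpha=w$ if $w$
is not rising. Otherwise, take its shortest rising prefix as the first piece,
and apply the induction hypothesis to the rest. \qed

\section{Finitely Many Templates: Proof of Lemma~\ref{lem:templates}}
\label{app:templates}

\paragraph{Part 1.}
Let $J$ have rank $r$, and let $g$ be its fixed stable word. Choose a finite
set $Y$ such that the columns $\Psi(y)a(g)$ and the rows $b(g)\Psi(y)$, for
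$y\in Y$, span all columns and rows of these forms. Since $u$, $v$ and $g$
lie in one class, there are words $y,y',x,x'$ such that
\[
  uyg,\qquad gy'v,\qquad gxu,\qquad vx'g
\]
have rank $r$. By~\eqref{eq:rank} and linearity we can take $y,y'\in Y$.
Again by~\eqref{eq:rank}, the words
\[
  \gamma_1=gxuyg,\qquad \gamma_2=gx\,ucv\,x'g,\qquad \gamma_3=gy'vx'g
\]
have rank $r$, so their pairs lie in $\Gamma^+(J)$. The pair of $g$ is
$(ggg)(gg)^{-1}$, and lies in $\Gamma(J)$. Put
$\gamma=g\gamma_1^{-1}\gamma_2\gamma_3^{-1}g\in\Gamma(J)$. Then
\[
  gx\,(uy\gamma y'v)\,x'g~=~\gamma_2~=~gx\,(ucv)\,x'g .
\]
The outer factors can be cancelled. This is clear for the effects. For the
matrices, $\Phi(gx)$ is injective on the column space of $\Phi(u)$, because
$gxu$ has the same rank as $u$. Likewise, right multiplication by
$\Phi(x'g)$ is injective on the row space of $\Phi(v)$.

\paragraph{Part 2.}
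We use downward induction on the rank $r$. The empty path matches the empty
template. Suppose finitely many templates cover the paths of rank greater
than $r$, and let $w$ have rank $r$. Repeatedly remove the shortest non-empty
prefix of rank $r$. This gives $w=x_1\cdots x_nx'$, where $x'$ is empty or
has rank greater than $r$. Each $x_i$ is an empty path, or a path of rank
greater than $r$, followed by one edge. So $x'$ and all $x_i$ match templates
from a fixed finite set.

The $x_i$ form a walk. This walk meets each class in an interval, and there
are at most $\Delta$ classes of rank $r$. By Lemma~\ref{lem:classes}(2), at
most $2\Delta$ consecutive $x_i$ lie outside all classes. For each interval
$x_i,\dots,x_j$ with $i<j$, apply Part~1 with $u=x_i$ and $v=x_j$. The pair of
$w$ becomes a product of a bounded number of factors. Each factor is $x'$,
some $x_i$, a word from one of the finite sets $Y$, or an element of one of
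the finitely many groups $\Gamma(J)$. Substituting templates for $x'$ and the
$x_i$ leaves finitely many possibilities. \qed

\section{Solvability is Ackermann-Complete: Proof of Theorem~\ref{thm:ack}}
\label{app:ack}

VASS reachability is Ackermann-hard~\cite{CO,Leroux21}. It is the complement
of solvability for clauses without data and with $P=1$. This gives the lower
bound.

Let $F_0(x)=x+1$ and $F_{k+1}(x)=F_k^{x+1}(x)$. A sequence in $\N^k$ is
\emph{bad} if no element is componentwise at most a later one. We use the
length function theorem for Dickson's lemma~\cite{FFSS,SS} in the following
form. For $\gamma,k,x\ge1$, a bad sequence in $\N^k$ whose $i$-th element has
entries at most $F_\gamma^i(x)$ has length at most $F_{\gamma+k+O(1)}(kx)$.
All constants written $O(1)$ are absolute. We measure sizes with numbers in
unary, and include the size of $\Sys$ in that of a chain.

\paragraph{One refinement step.}
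Apart from Lemma~\ref{lem:pump}, processing a chain takes elementary time.
Consider a branch of the tree in Appendix~\ref{app:pump}. Each value vector
occurs on it at most $|H|$ times. An increasing sequence of $mN+1$ different
vectors increases some counter strictly at least $N$ times. So the branch has
no weakly increasing subsequence of length $R=|H|(mN+1)$.

Extend each vector by one coordinate: $R$ minus the length of the longest
weakly increasing subsequence that ends there. The result is a bad sequence
in at most $m+1$ dimensions, with linearly growing entries. Its length is at
most $F_{m+O(1)}$ of the size of the chain. The induction in
Appendix~\ref{app:pump} composes at most $m$ such bounds. Hence a whole
refinement step takes time $F_{m+O(1)}$ of the size.

\paragraph{The number of steps.}
The cones that define $\Forms(H)$ are generated by integer vectors whose norm
is elementary in $|H|$ and the size of $\Sys$. So we can choose $\Forms(H)$
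with $|\Forms(H)|\le f(|H|)$, for a monotone function $f$ that is elementary
in the same parameters. Let $b(|H|)=|H|+2m+N+1$, with $N$ as defined for $H$.
Give a component the weight
\[
  b(|H|)^{\,|H|\,(f(|H|)+1)+|\Forms(H)\setminus\Pi|}.
\]
Rules (R2) and (R3) replace a component by fewer than $b(|H|)$ components,
each of which has at most $1/b(|H|)$ of its weight and no greater dimension.
Rule (R1) produces only components of smaller dimension.

Assign to a chain the vector in $\N^{m+1}$ that lists the total weights of its
components of dimension $m,m-1,\dots,0$. Every step decreases this vector
lexicographically. Along a branch of the decomposition the vectors therefore
form a bad sequence, controlled by $F_{m+O(1)}$. The length of the branch, and
hence the total running time and the size of the output, are at most
$F_{2m+O(1)}$ of the size of $\Sys$.

Lemmas~\ref{lem:translate} and~\ref{lem:zero} add only elementary overhead.
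The resulting bound is primitive recursive for fixed $m$, and Ackermannian in
general. \qed

\section{Quadratic Updates and Data Guards: Proof of
  Proposition~\ref{prop:undec}}
\label{app:undec}

It is undecidable whether a two-register Minsky machine, started with empty
registers, halts with empty registers. We use one relation symbol for each
state, one counter $n$, and data variables $r_1,r_2,v$. Initially
$n=r_1=r_2=0$ and $v=1$. The variable $v$ detects illegal decrements, as
in~\cite{BDSW}.
\begin{itemize}
\item An increment of register $i$ adds $1$ to $r_i$ and to $n$.
\item A decrement requires $n\ge1$, multiplies $v$ by $r_i$, and then
  subtracts $1$ from $r_i$ and $n$.
\item A zero test sets $r_i$ to $0$.
\end{itemize}
The error clause applies in the halting state if $n=0$ and $v\ne0$.

A computation that halts with empty registers reaches the error. Conversely,
suppose the error is reached. Since $v\ne0$, no register was decremented at
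zero, so $r_1,r_2\ge0$ throughout. The number $n-r_1-r_2$ is the sum of all
values erased by zero tests. As $n=0$ at the end, all erased values and the
final registers are zero. So the derivation is a computation that halts with
empty registers.

For the second statement, omit $v$, guard each decrement by $r_i\ne0$, and let
the error clause apply in the halting state if $n=0$. \qed

\end{document}
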